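\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Positive Boolean functions with few extremal points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive Boolean function with $n$ relevant variables has $n+1+k$ extremal points for some $k\ge 0$, and Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh proved that $k=0$ precisely for linear read-once functions. We extend this characterization to every $k$. We introduce two operations that preserve $k$ and are local versions of $f\mapsto x\vee f$ and $f\mapsto x\wedge f$. We show that every non-constant positive function is produced by these operations from a function with at most $3k+1$ minimal ones, $3k+1$ maximal zeros and $5k+1$ variables. All three bounds are best possible for every $k$.

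For $k=1$ we find the complete list of initial functions, of which there are six. We also prove that, for every fixed $k$, the number of positive functions with $n$ given relevant variables and $n+1+k$ extremal points is $\Theta(n^{2k}\,n!/(\ln 2)^n)$.
\end{abstract}

\section{Introduction}

The extremal points of a positive Boolean function are its minimal ones and its maximal zeros. Their number is the combined size of the prime DNF and the prime CNF of the function. Anthony, Brightwell and Shawe-Taylor \cite{ABS} used them to specify threshold functions and showed that a positive linear read-once function of $n$ relevant variables has $n+1$ of them. Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh proved that every other function has more, first among positive threshold functions \cite{L17} and then among all positive functions \cite{L18}. Later work \cite{L22,Anthony} concentrated on the specification number, and we know of no earlier description of the functions with $n+2$ or more extremal points.

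In this paper we describe the functions with $n+1+k$ extremal points for every $k$. We call $k$ the \emph{excess}. A linear read-once function grows from a single variable by the operations $x\vee f$ and $x\wedge f$. We allow these operations to be performed locally, and call a function \emph{reduced} if it cannot be obtained in this way from a smaller one. Our main result is that a reduced function of excess $k$ has at most $3k+1$ minimal ones, at most $3k+1$ maximal zeros and at most $5k+1$ variables, and that these bounds are attained for every $k$. Thus the functions of any given excess are generated by a finite list. The characterization in \cite{L18} is the case $k=0$. We determine the list for $k=1$, and for each $k$ we find the number of functions of excess $k$ up to a constant factor.

The problem is related to the study of minimally unsatisfiable formulas. The prime CNFs of a positive function and of its negation together form such a formula, and its deficiency (the number of clauses minus the number of variables) is $k+1$. Hence the inequality $k\ge0$ is an instance of Tarsi's lemma \cite{AL}. Formulas of deficiency $1$ and $2$ were described in \cite{DDK,KB} up to elimination of variables by resolution. This elimination does not preserve the formulas that come from positive functions, and already for deficiency $2$ it leaves infinitely many formulas. For hitting formulas, in which every two clauses conflict, Kullmann and Zhao \cite{KZ} conjectured a linear bound on the number of remaining variables and proved it for deficiency $3$. Our formulas are not hitting, but we borrow two ideas from this area. Lemma~\ref{lem:hall} develops the matching argument behind Tarsi's lemma, which also appears in \cite[Lemma~1]{L18}, and the factors of Section~\ref{sec:count} are adapted from the clause-factors of \cite{KZ}.

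Section~\ref{sec:pre} fixes the terminology and introduces the two operations. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:one} deals with functions having $n+2$ extremal points, and Section~\ref{sec:count} with the number of functions of given excess.

\section{Preliminaries}
\label{sec:pre}

We identify a point of $\{0,1\}^n$ with the set of variables equal to $1$ in it. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\sm\{x\}$. A set \emph{meets} another set if they intersect, and \emph{misses} it otherwise. All functions are positive and, unless they arise as restrictions, non-constant. Irrelevant variables do not affect the number of extremal points, so by a \emph{variable of $f$} we always mean a relevant one.

\subsection{Terms, clauses and excess}

A \emph{term} of $f$ is a minimal one, and a \emph{clause} of $f$ is the complement of a maximal zero. We denote the numbers of terms, clauses and variables of $f$ by $t(f)$, $c(f)$ and $n(f)$. The number of extremal points is $r(f)=t(f)+c(f)$.

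\begin{definition}
The \emph{excess} of $f$ is $\eps(f)=r(f)-n(f)-1$.
\end{definition}

Every variable of $f$ lies in a term and in a clause. We will constantly use the following standard facts (see \cite{CH}).
\begin{itemize}
\item[(F1)] A set meets all clauses if and only if it contains a term. It meets all terms if and only if it contains a clause.
\item[(F2)] If $x$ lies in a term $T$, then some clause meets $T$ exactly in $x$. If $x$ lies in a clause $C$, then some term meets $C$ exactly in $x$.
\end{itemize}
The \emph{dual} of $f$ is the function whose terms are the clauses of $f$. Its clauses are the terms of $f$, so it has the same excess.

\subsection{Restrictions and twins}

The terms of the restriction $f_{|x=0}$ are the terms of $f$ not containing $x$. Its clauses are the minimal sets of the form $C-x$, where $C$ is a clause of $f$. The description of $f_{|x=1}$ is dual. Thus each term or clause of a restriction $g$ comes from exactly one term or clause of $f$. We say that these terms and clauses of $f$ \emph{survive} and that the others are \emph{lost}. If $n(g)=n(f)-1$, and $a$ terms and $b$ clauses are lost, then
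\begin{equation}\label{eq:drop}
\eps(f)=\eps(g)+a+b-1 .
\end{equation}

Two variables are \emph{$\vee$-twins} if they lie in the same clauses, and \emph{$\wedge$-twins} if they lie in the same terms. If $x,y$ are $\vee$-twins, then $f$ is obtained from $g=f_{|x=0}$ by substituting $x\vee y$ for $y$. In this case no clause is lost, and each term $T$ of $g$ containing $y$ gives two terms $T$ and $T-y+x$ of $f$. The case of $\wedge$-twins is dual.

A variable $x$ \emph{dominates} a variable $y\ne x$ if $y$ is irrelevant for $f_{|x=0}$ or for $f_{|x=1}$. Equivalently, $x$ lies in all terms containing $y$ or in all clauses containing $y$.

\begin{lemma}\label{lem:dom}
Every non-empty set $S$ of variables of $f$ contains a pair of twins or a variable that dominates no variable of $S$.
\end{lemma}
\begin{proof}
If $y$ is irrelevant for $f_{|x=\alpha}$ and $w\neq x$ is irrelevant for $f_{|y=\beta}$, then $w$ is irrelevant for $f_{|x=\alpha}=f_{|x=\alpha,y=\beta}$. Hence, if every variable of $S$ dominates another one, then a shortest cycle of this relation in $S$ consists of two variables $x,y$. If they are not twins, then up to symmetry $x$ lies in all terms containing $y$, and $y$ lies in all clauses containing $x$. A clause containing $x$ then contains $y$, but no term meets it exactly in $y$. This contradicts (F2).
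\end{proof}

\subsection{Linear read-once functions and extensions}

A positive function is \emph{linear read-once} (\emph{lro}) if it is constant or has a \emph{nested formula}
\[
x_1\circ_1(x_2\circ_2(\cdots(x_{n-1}\circ_{n-1}x_n)\cdots)),
\]
where the variables are distinct and each $\circ_i$ is $\vee$ or $\wedge$.

\begin{theorem}\label{th:lro}{\rm\cite{L18}}
Every positive function has non-negative excess, and the functions of excess $0$ are exactly the positive lro functions.
\end{theorem}

\begin{definition}
Let $Q$ be a term of $g$, and let $A$ be a proper subset of $Q$ such that every term meeting $Q\sm A$ contains $A$. For a new variable $z$, the function
\[
g\vee\Bigl(z\wedge\bigwedge_{x\in A}x\Bigr)
\]
is a \emph{$\vee$-extension} of $g$. Dually, if $B$ is a proper subset of a clause $C$ and every clause meeting $C\sm B$ contains $B$, then $g\wedge(z\vee\bigvee_{x\in B}x)$ is a \emph{$\wedge$-extension} of $g$. A function is \emph{reduced} if it is not an extension of any function.
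\end{definition}

The choices $A=\emptyset$ and $B=\emptyset$ are always allowed and give $z\vee g$ and $z\wedge g$. The next notion recognizes the variable added by a $\vee$-extension.

\begin{definition}
A variable $z$ of $f$ is \emph{pendant} if it lies in exactly one term $P_z$ and, for $A_z=P_z-z$, there is another term $Q\supseteq A_z$ such that every term meeting $Q\sm A_z$ contains $A_z$. Such a term $Q$ is a \emph{witness} for $z$. A \emph{pendant set} is a set $Z$ of pendant variables, each of which has a witness missing $Z$.
\end{definition}

Thus $f$ is a $\vee$-extension if and only if it has a pendant variable $z$, and then it is a $\vee$-extension of $f_{|z=0}$. If $Z$ is a pendant set and $z\in Z$, then $A_z$ is contained in a witness missing $Z$, so $P_z\cap Z=\{z\}$.

\begin{lemma}\label{lem:ext}
Let $z$ lie in exactly one term $P$ of $f$, and let $A=P-z$.
\begin{itemize}
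\item[(a)] For a variable $y\notin P$, all terms containing $y$ contain $A$ if and only if all clauses containing $y$ contain $z$.
\item[(b)] If $z$ is pendant, then no clause is lost in $f_{|z=0}$. Consequently, extensions preserve the excess.
\end{itemize}
\end{lemma}
\begin{proof}
By (F1) and (F2), a clause contains $z$ if and only if it misses $A$.

(a) Suppose that all terms containing $y$ contain $A$. By (F2), every clause containing $y$ misses $A$, so it contains $z$. Conversely, suppose that all clauses containing $y$ contain $z$, and let $T$ be a term containing $y$. Then $T-y+z$ meets all clauses and therefore contains a term. This term is not contained in $T-y$, so it is $P$. Hence $A\subseteq T$.

(b) Suppose that $C'-z\subsetneq C-z$ for two clauses $C,C'$. Then $z\in C'\sm C$. Since $C'$ misses $A$, it contains some $y\in Q\sm A$, where $Q$ is a witness for $z$. Now $y\in C$ and $z\notin C$, contrary to (a). So only $P$ is lost. Since $A\subseteq Q$, the restriction depends on all variables other than $z$, and \eqref{eq:drop} applies. The case of $\wedge$-extensions is dual.
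\end{proof}

\section{Positive functions of given excess}
\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{th:main}
A non-constant positive function with $n$ relevant variables has exactly $n+1+k$ extremal points if and only if it is obtained by a (possibly empty) sequence of extensions from a reduced function of excess $k$. Every reduced function of excess $k$ has at most $3k+1$ minimal ones, at most $3k+1$ maximal zeros and at most $5k+1$ relevant variables. For every $k\ge0$ there is a reduced function attaining all three bounds.
\end{theorem}

For $k=0$ the only reduced function is a single variable, and an extension inserts a new variable somewhere in a nested formula. So this case is the characterization in Theorem~\ref{th:lro}.

The upper bounds will follow from a statement that involves only one of the two operations.

\begin{theorem}\label{th:side}
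Every non-constant positive function $f$ has a (possibly empty) pendant set $Z$ with $t(f)-|Z|\le 3\eps(f)+1$.
\end{theorem}

We prove Theorem~\ref{th:side} by induction on $n(f)$, the case $n(f)=1$ being trivial. Let $n(f)>1$. If $f$ has no pendant variable, then it suffices to find a restriction $g$ with $n(g)=n(f)-1$ such that
\begin{equation}\label{eq:goal}
|Z|+a\le 3(a+b-1)\quad\text{for every pendant set $Z$ of $g$},
\end{equation}
where $a$ and $b$ are the numbers of lost terms and lost clauses. Indeed, for the set $Z$ given by the induction hypothesis, \eqref{eq:drop} and \eqref{eq:goal} yield
\[
t(f)=t(g)+a\le 3\eps(g)+1+|Z|+a\le 3\eps(f)+1 .
\]
So we have to show that a restriction cannot create many pendant variables without losing many terms and clauses. The tools for this are prepared in Section~\ref{sec:forks}. Functions with a pendant variable are treated in Section~\ref{sec:pendant}, functions with twins in Section~\ref{sec:twins}, and all other functions in Section~\ref{sec:notwins}. In Section~\ref{sec:sharp} we deduce Theorem~\ref{th:main}.

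\subsection{Two properties of forks}
\label{sec:forks}

A \emph{fork} is a pair $(P,Q)$ of distinct terms such that every term meeting the symmetric difference $P\sd Q$ contains $P\cap Q$. By (F2), no clause meets both $P\sd Q$ and $P\cap Q$. A variable $z$ is pendant with witness $Q$ if and only if there is a fork $(P,Q)$ with $P\sm Q=\{z\}$.

Let $(P_i,Q_i)$, $1\le i\le m$, be arbitrary pairs of distinct terms of a function, and put $A_i=P_i\cap Q_i$ and $X_i=P_i\sd Q_i$. We call a term \emph{$i$-irregular} if it meets $X_i$ and does not contain $A_i$. We call a clause \emph{$i$-irregular} if it meets both $X_i$ and $A_i$. A term or clause is \emph{irregular} if it is $i$-irregular for some $i$. If none of the terms $P_j,Q_j$ is irregular, then
\begin{equation}\label{eq:nest}
A_j\cap X_i\ne\emptyset\quad\text{implies}\quad A_i\subsetneq A_j ,
\end{equation}
because both $P_j$ and $Q_j$ meet $X_i$, whereas $A_i$ misses $X_i$.

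\begin{lemma}\label{lem:hall}
Suppose that $m\ge1$, the sets $X_1,\dots,X_m$ are pairwise disjoint, none of the terms $P_j,Q_j$ is irregular, and for each $i$ there is an $i$-irregular term. Then the total number of irregular terms and clauses is at least $m+1$.
\end{lemma}
\begin{proof}
For a set $I$ of indices, let $N(I)$ consist of the terms and clauses that are $i$-irregular for some $i\in I$. Suppose that the lemma fails, and take a minimal non-empty $I$ with $|N(I)|\le|I|$. Since every $N(\{i\})$ is non-empty, minimality gives $|N(I)|=|I|$. By Hall's theorem there is a bijection assigning to each $i\in I$ an $i$-irregular member $E_i$ of $N(I)$.

For a set $S$ of variables let $J(S)=\{i\in I: A_i\subseteq S\}$. Choose a term $T\in N(I)$ with $|J(T)|$ minimum, and let $K=I\sm J(T)$. We define a set $S$ that agrees with $T$ outside the sets $X_i$, $i\in K$. For $i\in K$, if $E_i$ is a clause, then $S$ contains all of $X_i$. If $E_i$ is a term, then $S$ contains all of $X_i$ except one variable of $E_i\cap X_i$.

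First we show that $J(S)=J(T)$. If $j\in J(T)$, then by \eqref{eq:nest} the set $A_j$ misses every $X_i$ with $i\in K$, so $j\in J(S)$. Suppose that $J(S)\cap K$ is non-empty, and take $j$ in it with $|A_j|$ minimum. As $A_j\subseteq S$ and $A_j\not\subseteq T$, the set $A_j$ meets some $X_i$ with $i\in K$. Then $A_i\subsetneq A_j\subseteq S$, contrary to the choice of $j$.

Next we show that $S$ meets every clause $C$. If $C$ is one of the clauses $E_i$, then it meets both $A_i$ and $X_i$, and $S$ contains one of these two sets. Let $C\notin N(I)$. If $C$ meets some $X_i$ with $i\in K$, then it misses $A_i$. Hence it contains a variable of $P_i\sm Q_i$ and a variable of $Q_i\sm P_i$, and at least one of them is in $S$. Otherwise $C\cap S=C\cap T\neq\emptyset$.

Therefore $S$ contains a term $T'$, and $J(T')\subseteq J(T)$. Suppose that $T'$ is one of the terms $E_i$. Then $i\notin K$ by the construction of $S$. So $i\in J(T)\sm J(T')$, contrary to the choice of $T$. Hence $T'\notin N(I)$. For $i\in K$ the term $T'$ does not contain $A_i$, so it misses $X_i$. It follows that $T'\subseteq T$, that is, $T'=T\in N(I)$, a contradiction.
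\end{proof}

The second lemma supplies forks with disjoint symmetric differences.

\begin{lemma}\label{lem:select}
Let $Z=\{z_1,\dots,z_m\}$ be a pendant set. Write $P_i=P_{z_i}$ and $A_i=A_{z_i}$, assume that $|A_1|\le\dots\le|A_m|$, and let $R_i$ be a witness for $z_i$ missing $Z$. Then each $z_i$ has a witness $Q_i\in\{R_i,P_{i+1},\dots,P_m\}$ such that the sets $X_i=P_i\sd Q_i$ satisfy the following conditions:
\begin{itemize}
\item[(a)] $X_i\cap X_j\subseteq Z$ for $i\neq j$;
\item[(b)] at least $m/2$ of the sets $X_i$ are pairwise disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q_i=P_l$ for the least $l>i$ such that $P_l$ is a witness for $z_i$, and let $Q_i=R_i$ if there is no such $l$. Note that $z_l\notin X_j$ for $l<j$.

Suppose that $X_i$ meets $X_j$, where $i<j$. Then $Q_i$ meets $X_j$, so $A_j\subseteq Q_i$. If $A_j\subseteq A_i$, then $A_i=A_j$ by the ordering. Otherwise $P_j$ meets $Q_i\sm A_i$. In both cases $A_i\subseteq P_j$. Since $P_j\sm A_i\subseteq (Q_i\sm A_i)+z_j$, the term $P_j$ is a witness for $z_i$. Hence $Q_i=P_l$ with $i<l\le j$. From $A_j\subseteq P_l$ we get $A_j\subseteq A_l$, so $A_j=A_l$. Therefore $P_l$ can meet $X_j$ only in $z_l$, which forces $l=j$.

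Thus $Q_i=P_j$ and $X_i\cap X_j=\{z_j\}$, which proves (a). In the intersection graph of $X_1,\dots,X_m$ every vertex has at most one later neighbour. This graph is therefore a forest, and (b) follows.
\end{proof}

\subsection{Functions with a pendant variable}
\label{sec:pendant}

If $z$ is pendant in $f$ and $g=f_{|z=0}$, then $t(f)=t(g)+1$ and $\eps(f)=\eps(g)$. So in this case the induction step is provided by the next lemma.

\begin{lemma}
If $z$ is pendant in $f$ and $Z$ is a pendant set of $g=f_{|z=0}$, then $Z+z$ is a pendant set of $f$.
\end{lemma}
\begin{proof}
We first find a witness for $z$ missing $Z$. Let $Q$ be any witness for $z$, and suppose that it contains some $w\in Z$. Then $Q$ is the term $A_w+w$ of $g$. Let $R$ be a witness for $w$ in $g$ missing $Z$. If $w\in A_z$, then $Q\sm A_z$ is a non-empty subset of $A_w\subseteq R$, so $w\in A_z\subseteq R$, which is impossible. Hence $A_z\subseteq A_w$. Since $R\sm A_z\subseteq(Q\sm A_z)\cup(R\sm A_w)$, the term $R$ is a witness for $z$.

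It follows that $P_z$ misses $Z$, so each variable of $Z$ lies in exactly one term of $f$. By Lemma~\ref{lem:ext}(b), the clauses of $f$ are those of $g$ with $z$ added to some of them. By Lemma~\ref{lem:ext}(a), the witnesses in $g$ for the variables of $Z$ remain witnesses in $f$.
\end{proof}

\subsection{Functions with twins}
\label{sec:twins}

\begin{lemma}
If $f$ has a pair of twins and no pendant variable, then some restriction $g$ with $n(g)=n(f)-1$ satisfies \eqref{eq:goal}.
\end{lemma}
\begin{proof}
Let $x,y$ be $\vee$-twins and $g=f_{|x=0}$. Then $b=0$, and $a$ is the number of terms of $g$ containing $y$. If $a=1$, then the two terms of $f$ containing $x$ or $y$ form a fork and $x$ is pendant. So $a\ge2$. Let $Z$ be a pendant set of $g$ and let $z\in Z$; note that $z\ne y$. If $y\notin A_z$, then $z$ lies in exactly one term of $f$ and is pendant in $f$ by Lemma~\ref{lem:ext}(a). Hence $y$ lies in $P_z$ and in every witness for $z$. Since there is a witness missing $Z$, we get $|Z|\le a-1$. Thus $|Z|+a\le 2a-1\le3(a-1)$.

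Now let $x,y$ be $\wedge$-twins and $g=f_{|x=1}$. Then $a=0$, and $b$ is the number of clauses of $g$ containing $y$. The terms of $f$ are those of $g$ with $x$ added to the ones containing $y$. So a pendant variable of $g$ other than $y$ would be pendant in $f$. Hence $|Z|\le1$, which gives \eqref{eq:goal} if $b\ge2$. Let $b=1$, and suppose that $y$ is pendant in $g$ with witness $Q$. By Lemma~\ref{lem:ext}(a), a variable $w\in Q\sm A_y$ lies only in the clause of $g$ that contains $y$. So $w$ and $y$ are $\vee$-twins of $g$, and $w$ is also pendant in $g$, a contradiction. Therefore $Z=\emptyset$, and \eqref{eq:goal} holds.
\end{proof}

\subsection{Functions without twins}
\label{sec:notwins}

In this section $f$ has neither twins nor pendant variables. By Lemma~\ref{lem:dom} it has a variable $x$ that dominates no variable, so both $f_{|x=0}$ and $f_{|x=1}$ have $n(f)-1$ variables. We show that one of them satisfies \eqref{eq:goal}. In the proofs, $Z$ is an arbitrary pendant set of the restriction $g$.

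\begin{claim}\label{cl:1}
If $g=f_{|x=0}$ and $b\ge1$, then \eqref{eq:goal} holds.
\end{claim}
\begin{proof}
We may assume that $Z\ne\emptyset$. By Lemma~\ref{lem:select}, $g$ has $m\ge|Z|/2$ forks $(P_i,Q_i)$ with $|P_i\sm Q_i|=1$ and with pairwise disjoint symmetric differences. Regard them as pairs of terms of $f$. Since they are forks of $g$, no surviving term or clause is irregular. Since $f$ has no pendant variable, none of them is a fork of $f$, so for each $i$ there is an $i$-irregular term. Lemma~\ref{lem:hall} gives $m\le a+b-1$. Hence $|Z|+a\le2(a+b-1)+a\le3(a+b-1)$.
\end{proof}

\begin{claim}\label{cl:2}
If $g=f_{|x=0}$, $b=0$ and $a\ge2$, then \eqref{eq:goal} holds.
\end{claim}
\begin{proof}
Let $z\in Z$, let $R$ be a witness for $z$ missing $Z$, and let $Y=R\sm A_z$. A clause of $g$ contains $z$ if and only if it meets $Y$. As $b=0$, the same is true for the clauses of $f$. By Lemma~\ref{lem:ext}(a), the variable $z$ lies in a lost term, since otherwise it would be pendant in $f$.

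Let $T$ be any lost term containing $z$. The set $(T-z)\cup Y$ meets all clauses of $f$, so it contains a term $T'$. For $v\in T-z$, a clause meeting $T$ exactly in $v$ misses $Y$, and hence $v\in T'$. In particular $x\in T'$, so $T'$ is lost, and $T'\cap Z=(T\cap Z)-z$.

Thus the intersections of the lost terms with $Z$ cover $Z$ and form a family closed under taking subsets. This family has at least $|Z|+1$ members. Hence $|Z|+a\le2a-1\le3(a-1)$.
\end{proof}

\begin{claim}\label{cl:3}
If $x$ lies in exactly one term of $f$ and $g=f_{|x=1}$, then \eqref{eq:goal} holds.
\end{claim}
\begin{proof}
Let $P$ be the term containing $x$, and let $P'=P-x$. Then $P'$ is a term of $g$. The lost terms are the terms other than $P$ that contain $P'$, and the lost clauses are the $b\ge1$ clauses containing $x$. The set $Z_0=Z\cap P'$ has at most one element.

Consider a fork $(P_z,Q)$ of $g$, where $z\in Z\sm Z_0$ and $Q$ is a witness for $z$. We \emph{lift} it to a pair of terms of $f$: if $Q=P'$ we replace $Q$ by $P$, and otherwise we change nothing. Lifting keeps the intersection of the two terms and adds at most the variable $x$ to their symmetric difference. No surviving term or clause is irregular for the lifted pair. Some lost term is irregular for it, because $z$ is not pendant in $f$.

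Assume first that $b\ge2$. Lemma~\ref{lem:select} applied to $Z\sm Z_0$ gives $m\ge(|Z|-1)/2$ forks $(P_i,Q_i)$ with pairwise disjoint sets $X_i$. The terms $Q_i$ are distinct: if $Q_i=Q_j$ with $i\ne j$, then $A_j$ meets $X_i$ and $A_i$ meets $X_j$, contrary to \eqref{eq:nest}. So the symmetric differences remain disjoint after lifting, and $m\le a+b-1$ by Lemma~\ref{lem:hall} (trivially so if $m=0$). Hence
\[
|Z|+a\le2(a+b-1)+1+a\le3(a+b-1).
\]

Now let $b=1$. The clause containing $x$ misses $P'$, and all other clauses meet $P'$. A lost term meets the clause containing $x$ in some variable $y$. Then $P'+y$ meets all clauses, so this term equals $P'+y$. Thus the lost terms are the sets $P'+y$, $y\in Y$, for some set $Y$ of size $a$.

Apply Lemma~\ref{lem:select} to $Z'=Z\sm(Z_0\cup Y)$, with witnesses $R_i$ missing the whole of $Z$, and consider all $|Z'|$ resulting forks. For each $i$, some lost term $P'+y_i$ meets $X_i$ and does not contain $A_i$. The term $P'$ of $g$ then misses $X_i$, so $y_i\in X_i$. Since $X_i\cap Z\subseteq Z'$ and $y_i\notin Z'$, we have $y_i\notin Z$. By Lemma~\ref{lem:select}(a) the variables $y_i$ are distinct. Therefore $|Z'|\le|Y\sm Z|$, and $|Z|\le a+|Z_0|$.

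If $a\ge1$, this gives $|Z|+a\le2a+1\le3a$. If $a=0$, then a variable of $Z_0$ would lie only in the term $P$ of $f$ and would be dominated by $x$. So in this case $Z=\emptyset$.
\end{proof}

Claims~\ref{cl:1}--\ref{cl:3} cover all possibilities, and Theorem~\ref{th:side} is proved.

\subsection{Reduced functions of maximum size}
\label{sec:sharp}

The extremal examples are built from the function
\begin{align*}
G(u,v)&=x_1x_2u\vee x_2x_3\vee x_3x_4v\vee x_4x_1\\
&=(x_1\vee x_3)(x_2\vee x_4)(x_3\vee x_4\vee u)(x_1\vee x_2\vee v).
\end{align*}
Each time $G$ is used, $x_1,\dots,x_4$ are new variables. If $g$ and $h$ have disjoint sets of variables, then $G(g,h)$ has $t(g)+t(h)+2$ terms and $c(g)+c(h)+2$ clauses, so
\begin{equation}\label{eq:G}
\eps(G(g,h))=\eps(g)+\eps(h)+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first statement follows from Lemma~\ref{lem:ext}(b). If $f$ is reduced and has excess $k$, then neither $f$ nor its dual has a pendant variable. By Theorem~\ref{th:side} we have $t(f)\le3k+1$ and $c(f)\le3k+1$. Hence $n(f)=t(f)+c(f)-k-1\le5k+1$.

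Let $f_0=v_0$ and $f_k=G(f_{k-1},v_k)$, where $v_0,v_1,\dots$ are distinct variables. Then $f_k$ has $3k+1$ terms, $3k+1$ clauses, $5k+1$ variables and excess $k$. Each $v_i$ lies in exactly one term and exactly one clause, and no term or clause contains two of these variables. Every other variable lies in at least two terms and at least two clauses. So a pendant variable would be some $v_i$, and by Lemma~\ref{lem:ext}(a) another variable would lie only in the clause containing $v_i$. This is impossible. The same argument applies to the dual, so $f_k$ is reduced.
\end{proof}

Theorem~\ref{th:side} also gives a lower bound on the number of extremal points that does not refer to extensions.

\begin{corollary}
Let $f$ be a non-constant positive function with $n$ relevant variables, and let $s$ be the number of its terms in which every variable also lies in another term. Then $r(f)\ge n+1+(s-1)/3$.
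\end{corollary}

Equality is attained for every odd excess. Indeed, substitute disjoint copies of $G(1,1)=(x_1\vee x_3)(x_2\vee x_4)$ for $v_0,\dots,v_j$ in $f_j$. The resulting function has excess $2j+1$ and $s=6j+4$.

\section{Functions with $n+2$ extremal points}
\label{sec:one}

\begin{theorem}\label{th:one}
A positive function with $n$ relevant variables has exactly $n+2$ extremal points if and only if, up to renaming variables, it is obtained by a sequence of extensions from one of the six reduced functions
\[
G(u,v),\quad G(u,0),\quad G(u,1),\quad G(0,0),\quad G(1,0),\quad G(1,1).
\]
\end{theorem}
\begin{proof}
From the two formulas for $G$ one sees that these functions are reduced and have excess $1$, and that up to renaming the list is closed under duality. Conversely, let $f$ be a reduced function of excess $1$ with $t$ terms, $c$ clauses and $n=t+c-2$ variables. By Theorem~\ref{th:main} and duality we may assume that $t\le c\le4$. Since $f$ is reduced, it has the following properties.
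\begin{itemize}
\item[(R1)] No term or clause has size $1$. In particular, no variable lies in all terms, and $t\ge2$.
\item[(R2)] Any $\vee$-twins lie in at least two terms each, and any $\wedge$-twins lie in at least two clauses each.
\end{itemize}

\emph{Case $t=2$.} The terms are disjoint. If their sizes are $p$ and $q$, then $pq=c=n=p+q$. So $p=q=2$ and $f=G(0,0)$.

\emph{Case $t=3$.} Here $c=n-1\le4$. Let $T_1,T_2,T_3$ be the terms. Let $a_i$ be the number of variables lying only in $T_i$, and let $b_i$ be the number of variables lying in the two other terms. Then $a_i+b_j=|T_i\sm T_j|\ge1$ for $i\ne j$, and
\[
c=a_1a_2a_3+a_1b_1+a_2b_2+a_3b_3+b_1b_2+b_2b_3+b_3b_1 .
\]
If all $b_i$ are positive, then $c\ge n$, which is impossible. If $b_2=b_3=0$, then all $a_i$ are positive and $c=a_1(a_2a_3+b_1)$. By (R1), each of $a_1$, $a_2+b_1$, $a_3+b_1$ is at least $2$. So $c\le 4$ forces $a_2=a_3=b_1=1$, contrary to (R2).

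Hence we may assume that $b_1,b_2\ge1$ and $b_3=0$. Then $a_1,a_2\ge1$ and
\[
0=c-n+1=a_3(a_1a_2-1)+a_1(b_1-1)+a_2(b_2-1)+(b_1-1)(b_2-1),
\]
so $b_1=b_2=1$. If $a_3=0$, then $a_1=a_2=1$ by (R2), and $f=G(1,0)$. If $a_3\ge1$, then $a_1=a_2=1$ by the displayed equality and $a_3=1$ because $n\le5$. In this case $f=G(u,0)$.

\emph{Case $t=4$.} Here $c=4$ and $n=6$. If $x,y$ are $\vee$-twins, then by (R1) and (R2) we have $f=(x\vee y)\wedge h$, where $h$ has two disjoint terms and three clauses. These terms have sizes $1$ and $3$, contrary to (R2). By duality $f$ has no twins at all. By Lemma~\ref{lem:dom} there is a variable $x$ dominating no variable. The function $g=f_{|x=0}$ has five variables and at most four clauses.

Suppose that $x$ lies in at least two terms. A single term of $g$ would give five clauses, so $g$ has two terms $A\cup X$ and $A\cup Y$, with $A,X,Y$ disjoint. From $|A|+|X||Y|\le4$ and $|A|+|X|+|Y|=5$ we get, say, $X=\{z\}$. The four clauses of $g$ are $\{w\}$ for $w\in A$ and $\{z,y\}$ for $y\in Y$. The clauses of $f$ arise by adding $x$ to some of them, including all those of size $1$. As $f$ has no $\wedge$-twins, $|A|\le1$ and $|Y|\le2$, a contradiction. So $x$ lies in exactly one term $P$ and, dually, in exactly one clause $C$. In particular, $g$ has three terms.

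Suppose that $g$ has a clause $\{w\}$. Then $C=\{w,x\}$, the variable $w$ lies in all terms of $f$ except $P$, and $h=f_{|w=1}$ does not depend on $x$. The function $h$ has three terms and four variables, and hence at least two clauses. The clauses of $f$ are those of $h$ and the sets $\{w,p\}$, $p\in P$. So $P=\{p,x\}$ for some $p$, and $f=px\vee w(p\vee h')$, where $h'$ has two terms on the three remaining variables. Such a function $h'$ has twins, and they are twins of $f$, a contradiction.

Thus $g$ satisfies (R1) and is not lro. By Theorem~\ref{th:lro} it has four clauses, and $f$ is obtained by adding $x$ to one of them. Any $\vee$-twins of $g$ would be twins of $f$. If $g$ had $\wedge$-twins lying in one clause each, then either they would be twins of $f$ or one of them would be a $\vee$-twin of $x$. So $g$ satisfies (R2), and the argument of the case $t=3$ gives $g=G(u,0)$. Its clauses are $\{x_1,x_3\}$, $\{x_2,x_4\}$, $\{x_3,x_4,u\}$ and $\{x_1,x_2\}$. Adding $x$ to the first one produces two terms containing $x$, namely $\{x,x_2,x_4\}$ and $\{x,x_2,u\}$, and the second one is symmetric. Adding $x$ to the third one makes $x$ and $u$ twins. Hence $C=\{x_1,x_2,x\}$ and $f=G(u,x)$.
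\end{proof}

\begin{corollary}
No positive threshold function with $n$ relevant variables has exactly $n+2$ extremal points.
\end{corollary}
\begin{proof}
Each of the six functions has the ones $\{x_2,x_3\}$, $\{x_1,x_4\}$ and the zeros $\{x_1,x_3\}$, $\{x_2,x_4\}$. The two pairs have the same sum as vectors, so none of these functions is threshold. A function is a restriction of each of its extensions, and restrictions of threshold functions are threshold.
\end{proof}

\section{The number of functions of given excess}
\label{sec:count}

\begin{theorem}\label{th:count}
For every fixed $k\ge0$, the number of positive functions of $x_1,\dots,x_n$ that depend on all their variables and have exactly $n+1+k$ extremal points is $\Theta\bigl(n^{2k}\,n!/(\ln2)^n\bigr)$.
\end{theorem}

The case $k=0$ follows from Theorem~\ref{th:lro} and the known count of lro functions, also called unate cascade functions \cite{BB}. For general $k$, we cut a function into at most $2k+1$ nested formulas and a bounded number of simple pieces.

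\subsection{Gates and factors}

\begin{definition}
A \emph{gate} is a function with a (possibly empty) set of distinguished variables, called \emph{ports}, such that each port lies in exactly one term and exactly one clause, and no term or clause contains two ports.
\end{definition}

\begin{lemma}\label{lem:ports}
A gate $F$ has at most $\eps(F)+1$ ports.
\end{lemma}
\begin{proof}
Call a variable \emph{ordinary} if it is not a port, and a term or clause \emph{free} if it contains no port. If there are $p$ ports, the lemma says that $r(F)-2p\ge n(F)-p$. So we must show that there are at least as many free terms and clauses as ordinary variables.

Every ordinary variable $x$ lies in a free term or a free clause. Otherwise take a term $T$ containing $x$, and let $w$ be its port. The set $T-x-w$ together with all ports meets every clause, so it contains a term $T'$. As $T'\not\subseteq T$, we have $T'\subseteq T-x-w+w'$ for a port $w'\neq w$. But then the clause containing $w$ misses $T'$.

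We now use induction on the number of ordinary variables, and apply Lemma~\ref{lem:dom} to the set of these variables. If $x,y$ are ordinary $\wedge$-twins, then each clause $C$ containing $x$ is free, since $C-x+y$ is also a clause; we set $x=1$. For $\vee$-twins we set $x=0$. Otherwise some ordinary $x$ dominates no ordinary variable, and we fix $x$ so that a free term or clause containing it is lost. In each case exactly one ordinary variable disappears and a free term or clause is lost. If no ordinary variable remains, we are done. Otherwise the restriction is a gate whose free terms and clauses come from free terms and clauses of $F$, and the induction hypothesis applies.
\end{proof}

\begin{definition}
A \emph{factor} of $F$ is a pair $(A,B)$ of disjoint sets of variables, not both empty, with the following properties. At least two terms miss $B$, and all such terms contain $A$. At least two clauses miss $A$, and all such clauses contain $B$.
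\end{definition}

\begin{lemma}\label{lem:split}
A gate $F$ with a factor is obtained by substituting a gate $H$ for a port $u$ of a gate $F'$, where $r(F'),r(H)\ge3$ and $r(F)=r(F')+r(H)-2$. The ports other than $u$ are those of $F$, and each of them is a variable of exactly one of $F'$ and $H$. Other variables may be common to $F'$ and $H$.
\end{lemma}
\begin{proof}
Let $(A,B)$ be a factor. Call the terms missing $B$ and the clauses missing $A$ \emph{inner}, and the others \emph{outer}. For $b\in B$ the set $A+b$ meets all clauses, so it contains a term. This term is outer, since inner terms contain $A$ properly and miss $B$. Dually, $B+a$ contains an outer clause for each $a\in A$.

Suppose that a set $S$ contains no outer term and meets all outer clauses. By (F1), $S$ contains an inner term or misses an inner clause, so it contains $A$ or misses $B$. By the previous paragraph it does both.

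Let $u$ be a new variable, and let the terms of $F'$ be the outer terms and $A+u$. Each of them meets $B+u$ and all outer clauses. Conversely, a set that meets $B+u$ and all outer clauses and contains no outer term contains $A+u$, as we have just seen. Hence the clauses of $F'$ are the outer clauses and $B+u$.

Let $H$ be obtained from $F$ by setting the variables of $A$ to $1$ and those of $B$ to $0$. Its terms and clauses are the inner ones with $A$ and $B$ deleted. So substituting $H$ for $u$ in $F'$ gives $F$, and $r(F)=r(F')+r(H)-2$. We have $r(H)\ge4$, and $r(F')\ge3$ because $A\cup B\neq\emptyset$. Finally, $A\cup B$ contains no port. The term and the clause of a port meet only in that port, so they are both inner or both outer.
\end{proof}

\begin{lemma}\label{lem:small}
A function $F$ of excess $k$ without factors is obtained from a function with $O(k^2+1)$ variables by substituting, for its variables, disjunctions or conjunctions of disjoint sets of variables.
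\end{lemma}
\begin{proof}
Let $Z$ and $Z^*$ be the pendant sets given by Theorem~\ref{th:side} for $F$ and for its dual. They are disjoint. Indeed, if $z\in Z\cap Z^*$, then by Lemma~\ref{lem:ext}(a) some $y\ne z$ lies only in the unique clause $C$ containing $z$, whereas a witness for $z$ in the dual is another clause containing $C-z$. Hence at most $5k+1$ variables lie outside $Z\cup Z^*$.

Variables $z\in Z$ with the same set $A_z$ are $\vee$-twins. At most $3k+1$ terms miss $Z$. So, by duality, it suffices to show that the variables of $Z$ with a given witness $R$ missing $Z$ have at most $5k+3$ different sets $A_z$.

These sets form a chain: if $A_w\not\subseteq A_z$, then $P_w$ meets $R\sm A_z$, so $A_z\subseteq A_w$. Denote them by $A_1\subsetneq\dots\subsetneq A_m\subsetneq R$, and suppose that $m\ge5k+4$. Then $Y=A_i\sm A_{i-1}$ is contained in $Z^*$ for some $i$ with $2\le i\le m-1$. Let $A=A_i$ and take $z\in Z$ with $A_z=A$. Each $y\in Y$ lies in a unique clause $C_y$. Let $B=\bigcup_{y\in Y}(C_y-y)$. We show that $(A,B)$ is a factor.

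Let $C$ be a clause missing $A$, and let $y\in Y$. The set $C-z+y$ meets all terms, so it contains a clause. This clause meets $A+z$, so it is $C_y$. Hence $B\subseteq C-z$. For each $v\in R\sm A$ there is a clause meeting $R$ exactly in $v$, and $|R\sm A|\ge2$. So at least two clauses miss $A$, and both terms $R$ and $A+z$ miss $B$. Finally, a term missing $B$ contains $Y$. It therefore meets $R\sm A_{i-1}$ and contains $A_{i-1}$, so it contains $A$. Thus $(A,B)$ is a factor, a contradiction.
\end{proof}

\subsection{Counting}

A \emph{chain} on $m\ge0$ variables is a function $L(u)=x_1\circ_1(\cdots(x_m\circ_m u)\cdots)$, where $u$ is an additional variable. Group consecutive variables with the same operation into blocks. For $m\ge1$, the chains on $m$ given variables correspond bijectively to the ordered partitions of these variables together with a choice of the first operation. The positive lro functions depending on $m\ge2$ given variables correspond in the same way to the ordered partitions whose last block has at least two elements. A variable of such a function outside the last block lies in at least two terms or at least two clauses. Hence an lro gate with a port $u$ is a chain $L(u)$.

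The numbers $o_m$ of ordered partitions have the exponential generating function $1/(2-e^\xi)$, and $o_m\sim m!/(2(\ln2)^{m+1})$; see \cite{FS}. So the number $2o_m$ of chains and the number $2(o_m-mo_{m-1})$ of lro functions are both $\Theta(m!/(\ln2)^m)$.

\begin{proof}[Proof of Theorem~\ref{th:count}]
\emph{Upper bound.} Regard a function $f$ of excess $k$ as a gate without ports, and apply Lemma~\ref{lem:split} as long as possible. The process stops, because each step splits the quantity $r-2$ into two positive integers. We obtain a rooted tree of gates without factors, in which each port receives the output of a child. Let $m_x\ge1$ be the number of gates containing a variable $x$ of $f$. Summing over the gates, we have $\sum_F(r(F)-2)=r(f)-2$ and $\sum_F(n(F)-1)=\sum_xm_x-1$. Hence
\[
k=\sum_F\eps(F)+\sum_x(m_x-1).
\]

Call a gate \emph{special} if it has positive excess or contains a variable $x$ with $m_x\ge2$. There are at most $2k$ special gates. By Lemma~\ref{lem:ports}, their total number of ports is at most
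\[
\sum_F2\eps(F)+\sum_{x:\,m_x\ge2}m_x\le2k .
\]
The other gates are lro by Theorem~\ref{th:lro}, and have at most one port each. So they form at most $2k+1$ paths in the tree, and each path computes a chain or an lro function whose variables occur nowhere else.

Apply Lemma~\ref{lem:small} to the special gates. It follows that $f$ is determined by one of boundedly many patterns together with a distribution of the variables among $K$ sets and $2k+1$ ordered partitions, all possibly empty, where $K$ depends only on $k$. The sets are the classes of twins in the special gates, with each repeated variable forming a set of its own. The pattern records the small functions given by Lemma~\ref{lem:small}, the operations, the positions of the ports and of the repeated variables, and the way the special gates and the paths are connected. The number of distributions is $n!$ times the coefficient of $\xi^n$ in $e^{K\xi}(2-e^\xi)^{-2k-1}$. The only singularity of smallest modulus of this function is a pole of order $2k+1$ at $\ln2$. So the coefficient is $O(n^{2k}/(\ln2)^n)$.

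\emph{Lower bound.} Take non-constant lro functions $g_0,\dots,g_k$ and chains $L_1,\dots,L_k$ on pairwise disjoint sets of variables. Put $h_0=g_0$ and $h_j=L_j(G(h_{j-1},g_j))$. By \eqref{eq:G} and Lemma~\ref{lem:ext}(b), $h_k$ has excess $k$. There are $\Theta(n^{2k})$ ways to choose the sizes of the $2k+1$ pieces, and each choice gives $\Theta(n!/(\ln2)^n)$ constructions on the variables $x_1,\dots,x_n$.

The $4k$ variables belonging to the copies of $G$ are exactly those that lie in at least two terms and at least two clauses of $h_k$. Once their roles are given, $h_k$ determines all the pieces. Indeed, setting the four variables of the outermost copy all to $0$ or all to $1$ gives $L_k(0)$ and $L_k(1)$, and hence $L_k$. Next fix the variables of $L_k$ so that $L_k(u)=u$. The values $(1,1,0,0)$ and $(0,0,1,1)$ of the same four variables then give $h_{k-1}$ and $g_k$, and we continue with $h_{k-1}$. So each function arises at most $(4k)!$ times.
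\end{proof}

\section{Conclusion}

We have shown that, for every $k$, the positive functions with $n+1+k$ extremal points are generated by two operations from finitely many functions, and we have found the exact maximum size of these functions. In particular, every positive function of excess $k$ has a restriction of the same excess with at most $5k+1$ variables. The bound $5k+1$ is optimal for reduced functions, but we have not determined the best bound when arbitrary restrictions preserving the excess are allowed. By Theorem~\ref{th:one}, four variables suffice for $k=1$, and we ask whether $4k$ variables always suffice. We also leave open whether every reduced function of excess $k$ with $5k+1$ variables is obtained by composing copies of $G$ through the inputs $u$ and $v$.

\end{document}
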